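\documentclass[pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sK}{\mathsf{K}}

\begin{document}

\title{Closed measurement trajectories and exact Markovianity criteria for post-Markovian quantum master equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two post-Markovian master equations are known to be exact when a classical Markov environment switches the dissipation on and off [A. A. Budini, Phys. Rev. E \textbf{89}, 012147 (2014)]. We show that both hold, with the same scalar kernel, along every individual photon-counting record. The jump operators and the feedback are arbitrary, and the environment need only regenerate in one of its states. This gives the closed unravelling left open in that work. For commuting Hamiltonian and dissipative parts, we then determine in every finite dimension which dissipators make each equation divisible, or free of information backflow, for all equilibrium environments. The answer is a finite test on spectral truncations of the dissipator. Two published conclusions are corrected as a result. Commutation does not exclude backflow, which already occurs for a qutrit with no Hamiltonian and an exponential kernel. The Shabani-Lidar equation of a thermal qubit, reported to be nondivisible, is completely positive divisible.
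\end{abstract}

\maketitle

\section{Introduction}

A common way of adding memory to a Lindblad evolution \cite{GKSL} is to weight its past with a scalar kernel. The post-Markovian equation of Shabani and Lidar \cite{SL} is the best known example, and it has been used to model superconducting qubits \cite{Zhang}. Budini \cite{Budini} derived, without approximation, the two equations
\begin{align}
\dot\rho_t&=\cL\rho_t+\cC\int_0^t ds\,k(t-s)\,e^{(t-s)(\cL+\cC)}\rho_s, \label{first}\\
\dot\rho_t&=(\cL+\cC)\rho_t-\cC\int_0^t ds\,k(t-s)\,e^{(t-s)\cL}\rho_s. \label{second}
\end{align}
Here $\cL$ and $\cC$ are Lindblad generators, and a finite Markov chain switches $\cC$ on and off. The kernel is $k=-\dot p$, where $p(t)$ is the probability of finding the chain in its initial state. For $\cL=0$, Eq.~(\ref{first}) is the Shabani-Lidar equation, and Eq.~(\ref{second}) is the plain convolution equation with kernel $\delta-k$.

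That derivation concerns the unmonitored state. Measurement trajectories that close on the system Hilbert space were found in Ref.~\cite{Budini} only for detections that reset the system to a fixed state, and for Eq.~(\ref{first}) only with a two-state environment. The general case was posed as an open problem. Unravellings that follow all the environment states are known \cite{BudiniJumps,BP}. Nurdin \cite{Nurdin} has obtained projected stochastic equations, including feedback, with a kernel built from the system-ancilla propagator. He assumes that the monitored coupling acts on the system alone, whereas here it is the monitored channel that the environment modulates.

It has also remained unclear when these equations are non-Markovian in the sense of divisibility or of information backflow \cite{BLP,RHP,Review}. Mazzola \textit{et al.} \cite{Mazzola} found no backflow for a thermal qubit with an exponential kernel, and stated that its dynamics is nevertheless nondivisible. Budini \cite{Budini} exhibited backflow for a driven qubit and concluded that it requires $[\cL,\cC]\neq0$. Sutherland, Brun and Lidar \cite{SBL} found backflow for a dephasing qubit, with kernels that no on/off environment produces, and wrote down the divisibility inequality for one given kernel and generator. Mixtures of Markovian evolutions can be non-Markovian \cite{BAV}, and divisibility of semi-Markov equations has been examined in examples \cite{MSV}. We know of no classification of the dissipators.

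We obtain three results. First, the derivation of Eqs.~(\ref{first}) and (\ref{second}) extends to every measurement record, which solves the unravelling problem (Theorem~\ref{thm:record}). Second, in the commuting case we give necessary and sufficient conditions on $\cC$ for Markovianity in all equilibrium environments, and for Eq.~(\ref{second}) also in all environments (Theorem~\ref{thm:markov}). The main step is a concavity property of the time-local decay rates. Third, for a qubit obeying Eq.~(\ref{second}), commutation on Bloch vectors is exactly the condition that excludes backflow (Theorem~\ref{thm:qubit}).

Section~\ref{sec:env} defines the environment and derives the evolution along a record. Section~\ref{sec:traj} turns it into a jump unravelling. Section~\ref{sec:back} contains the Markovianity criteria, Sec.~\ref{sec:ex} applies them, and Sec.~\ref{sec:sum} concludes. Three technical arguments are given in the Appendix. The system is finite dimensional throughout.

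\section{Classical environment fluctuations}\label{sec:env}

Let $\chi_t=1$ when the environment occupies a distinguished state $0$, and $\chi_t=0$ otherwise, with $\chi_0=1$. Sojourns in state $0$ are exponential with rate $\phi>0$. They alternate with absences that have an arbitrary common law on $(0,\infty]$. All these durations are independent, and the system does not influence them. This class contains the Markov chains of Ref.~\cite{Budini}, and also environments with, for instance, power-law absences.

The process is regenerative in Kingman's sense \cite{Kingman}: given the history up to a time $s$ with $\chi_s=1$, the future is a fresh copy of $\chi$. Put $p(t)=\E[\chi_t]$. Regeneration gives $p(t)p(s)\le p(t+s)\le p(t)p(s)+1-p(s)$, and $1-p(s)\le\phi s$. Thus $p$ is Lipschitz and $k=-\dot p$ is bounded.

We speak of an \emph{equilibrium} environment when $p$ is completely monotone,
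\begin{equation}
p(t)=\int_{[0,\infty)}e^{-bt}\,c(db), \label{cm}
\end{equation}
with $c$ a probability measure. Every finite chain obeying detailed balance has this property, and so does every two-state chain. The simplest example is the \emph{one-way} environment, which never returns to state $0$:
\begin{equation}
p(t)=e^{-\phi t},\qquad k(t)=\phi e^{-\phi t}. \label{oneway}
\end{equation}

In the \emph{first case} the system generator is $\cL$ in state $0$ and $\cL+\cC$ outside it. In the \emph{second case} the two generators are exchanged.

\subsection*{Evolution along a record}

Fix a record of clicks at times $0<t_1<t_2<\cdots$. For a given history of the environment, define the linear propagator $G_t$ by $G_0=1$ and, between clicks,
\[
\dot G_t=[\chi_t\cD^{\rm in}_t+(1-\chi_t)\cD^{\rm out}_t]G_t .
\]
At $t_n$ it is multiplied on the left by $\cJ^{\rm in}_n$ if $\chi_{t_n}=1$, and by $\cJ^{\rm out}_n$ otherwise. These are arbitrary linear maps, and the $\cD_t$ are bounded and piecewise continuous in time. All may depend on the earlier clicks, so driving and feedback are included. Let $\cU(t,s)$ be the same ordered product over $(s,t]$, formed with the ``out'' maps only. It involves the record but not the environment. Define
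\[
\varrho_t=\E[G_t]\rho_0,\qquad \sigma_t=\E[(1-\chi_t)G_t]\rho_0 .
\]

\begin{theorem}\label{thm:record}
For every environment and every record,
\begin{equation}
\sigma_t=\int_0^t ds\,k(t-s)\,\cU(t,s)\varrho_s . \label{memory}
\end{equation}
Consequently $\varrho_t$ is the unique solution, with $\varrho_0=\rho_0$, of the closed equations
\begin{align}
\dot\varrho_t&=\cD^{\rm in}_t(\varrho_t-\sigma_t)+\cD^{\rm out}_t\sigma_t &&\text{between clicks}, \label{drift}\\
\varrho_{t_n}&=\cJ^{\rm in}_n(\varrho_{t_n-}-\sigma_{t_n-})+\cJ^{\rm out}_n\sigma_{t_n-} &&\text{at clicks}. \label{click}
\end{align}
\end{theorem}

\begin{proof}
Introduce the superoperator-valued measure
\[
d\mathcal V_s=(\cD^{\rm in}_s-\cD^{\rm out}_s)\,ds+\sum_n(\cJ^{\rm in}_n-\cJ^{\rm out}_n)\,\delta_{t_n}(ds).
\]
For each history, variation of constants gives
\[
G_t=\cU(t,0)+\int_{(0,t]}\cU(t,s)\,d\mathcal V_s\,\chi_sG_{s-}.
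\]
Put $\eta_s=\E[\chi_sG_{s-}]\rho_0$. Since $G_{s-}$ is determined by the history before $s$, regeneration gives $\E[\chi_t\chi_sG_{s-}]\rho_0=p(t-s)\eta_s$. Averaging with the weights $1$ and $1-\chi_t$, we find
\begin{align*}
\varrho_t&=\cU(t,0)\rho_0+\int_{(0,t]}\cU(t,s)\,d\mathcal V_s\,\eta_s,\\
\sigma_t&=[1-p(t)]\,\cU(t,0)\rho_0+\int_{(0,t]}[1-p(t-s)]\,\cU(t,s)\,d\mathcal V_s\,\eta_s .
\end{align*}
In the second line, insert $1-p(t-s)=\int_s^tk(t-r)\,dr$ and $\cU(t,s)=\cU(t,r)\cU(r,s)$. Exchanging the integrals and using the first line gives Eq.~(\ref{memory}).

Equations (\ref{drift}) and (\ref{click}) are the averages of the rules defining $G_t$, because $\chi$ almost surely does not switch at a prescribed time. Between clicks they form a linear Volterra equation with a bounded kernel, whose solution is unique.
\end{proof}

Without detectors there are no clicks, and $\cD^{\rm in},\cD^{\rm out}$ are the two Lindblad generators. Equations (\ref{memory}) and (\ref{drift}) then reduce to Eq.~(\ref{first}) in the first case and to Eq.~(\ref{second}) in the second.

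\section{Measurement trajectories}\label{sec:traj}

Write $\cC=\cD+\sum_\alpha\cJ_\alpha$, where $\cJ_\alpha\rho=\gamma_\alpha V_\alpha\rho V_\alpha^\dagger$ is the jump registered by detector $\alpha$. The operators $V_\alpha$ are arbitrary. For a fixed history of the environment, the usual jump formalism \cite{PK} identifies $G_t\rho_0$ as the unnormalized conditional state, whose trace is the probability density of the record. The law of the environment does not depend on the system. Hence, when only the clicks are observed, the density of the record is $\Tr\varrho_t$ and the conditional state is $\varrho_t/\Tr\varrho_t$. Positivity is automatic, since $0\le\sigma_t\le\varrho_t$ by definition.

\subsubsection*{First case}

No click can occur in state $0$, so $\cJ^{\rm in}=0$. Theorem~\ref{thm:record} becomes
\begin{equation}
\dot\varrho_t=\cL\varrho_t+\cD\sigma_t,\qquad \varrho\to\cJ_\alpha\sigma\quad\text{at a click of detector }\alpha. \label{traj1}
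\end{equation}
In Eq.~(\ref{memory}), $\cU(t,s)$ is the ordinary Markovian jump propagator for the same record, made of factors $e^{(\cL+\cD)\Delta t}$ and $\cJ_\alpha$. The memory integral thus extends across the earlier clicks.

\subsubsection*{Second case}

Now $\cJ^{\rm out}=0$, so $\cU(t,s)$ vanishes if a click lies in $(s,t]$. If $t_n$ is the latest click, with $t_0=0$, then
\begin{equation}
\dot\varrho_t=\cL\varrho_t+\cD(\varrho_t-\sigma_t),\qquad
\sigma_t=\int_{t_n}^t ds\,k(t-s)e^{(t-s)\cL}\varrho_s,\qquad
\varrho\to\cJ_\alpha(\varrho-\sigma). \label{traj2}
\end{equation}
Each click erases the memory, whether or not it resets the system.

\subsection*{Generation of the ensemble}

After a click at $t_n$, the probability of no further click up to $t$ is $\Tr\varrho_t/\Tr\varrho_{t_n}$. The next click time is drawn from this survival function. The detector is drawn with probability proportional to the trace of the corresponding image in Eq.~(\ref{traj1}) or (\ref{traj2}). Without feedback, the sum of $G_t$ over all records is the Dyson series of the unmonitored propagator. The mean of the normalized trajectories therefore solves Eq.~(\ref{first}) or (\ref{second}).

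Only $k$ and system operators enter this procedure. In particular, two environments with the same kernel cannot be told apart by any counting and feedback protocol on the system.

It follows that the renewal description of Ref.~\cite{Budini} applies in the first case whenever the kernel is exponential, however many states the environment has. It cannot be extended to other kernels, as the following version of an observation of Kingman \cite{KingmanCox} shows.

\begin{proposition}
In the first case, take $\cL=0$, the single channel $V=|u\rangle\langle u|$, and $\rho_0=|u\rangle\langle u|$. If the clicks form a renewal process, possibly with a different first interval, then $k$ is exponential.
\end{proposition}

\begin{proof}
The clicks are Poissonian with the random intensity $\gamma(1-\chi_t)$. With $q=1-p$, the one-click density is $\gamma q(t)$, and the two-click density at $t,t+s$ is $\gamma^2[q(t+s)-p(t)q(s)]$. For a renewal process the latter equals $\gamma^2q(t)v(s)$ for some function $v$. Symmetry of $q(t+s)$ in $t$ and $s$ forces $v=1-\kappa q$, with a constant $\kappa\ge0$. Then $1-(1+\kappa)q$ is continuous and multiplicative in time, and hence exponential.
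\end{proof}

\section{Environment-to-system backflow of information}\label{sec:back}

Let $\Lambda_t$ be the solution map, and from now on let $\cL$ be Hamiltonian. Three notions of Markovianity are in common use \cite{BLP,RHP,Review}. The dynamics is \emph{CP-divisible} if $\Lambda_t=\Lambda_{t,s}\Lambda_s$ for all $t\ge s$, with $\Lambda_{t,s}$ completely positive and trace preserving. It is \emph{P-divisible} if $\Lambda_{t,s}$ can be taken positive and trace preserving. It has \emph{no backflow} if $\|\Lambda_t\Delta\|_1$ is nonincreasing for every traceless Hermitian $\Delta$. Each property implies the next.

We treat the three together. Fix one of them and call it ``Markovian.'' Let $\sK$ be the set of Hermiticity-preserving, trace-annihilating maps $\cK$ such that $e^{s\cK}$, for all $s\ge0$, is respectively completely positive, positive, or a trace-norm contraction on traceless Hermitian matrices. By the Trotter formula, $\sK$ is a closed convex cone. In the first instance it is the cone of Lindblad generators.

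If $\Lambda_t$ is invertible and continuously differentiable, it is Markovian if and only if $\cK_t=\dot\Lambda_t\Lambda_t^{-1}\in\sK$ for all $t$. One direction follows from $e^{s\cK_t}=\lim_n(\Lambda_{t+s/n}\Lambda_t^{-1})^n$, and the other from the time-ordered product formula.

\subsection{Criteria for commuting dynamics}

Assume $[\cL,\cC]=0$. Denote the distinct eigenvalues of $\cC$ by $-x_j$, with $x_0=0$, and its spectral projections by $\cP_j$. When the spectrum is real, define for $\mu>0$ different from all $x_j$
\begin{equation}
\cC^{\rm I}_\mu=\sum_{x_j<\mu}\cC\cP_j-\mu\sum_{x_j>\mu}\cP_j,\qquad
\cC^{\rm II}_\mu=\sum_{x_j<\mu}\cC\cP_j . \label{trunc}
\end{equation}
The first map caps the relaxation rates at $\mu$. The second sets to zero all rates above $\mu$.

\begin{theorem}\label{thm:markov}
Let $[\cL,\cC]=0$. For each of the three notions of Markovianity:
\begin{enumerate}
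\item[(i)] Equation (\ref{first}) is Markovian for every equilibrium environment if and only if $\cC$ has real spectrum, has no Jordan block of size larger than two, and $\cC^{\rm I}_\mu\in\sK$ for all $\mu$.
\item[(ii)] Equation (\ref{second}) is Markovian for every equilibrium environment if and only if $\cC$ is diagonalizable with real spectrum and $\cC^{\rm II}_\mu\in\sK$ for all $\mu$.
\item[(iii)] Equation (\ref{second}) is Markovian for every environment if and only if $\cC$ is diagonalizable with real spectrum and $-\cP_j\in\sK$ for all $j\neq0$.
\end{enumerate}
If the condition in (i) or (ii) fails, then Markovianity fails for an exponential kernel (\ref{oneway}). If the condition in (iii) fails, then Markovianity fails for a finite Markov chain.
\end{theorem}

Between consecutive eigenvalues, $\cC^{\rm I}_\mu$ is affine in $\mu$ and $\cC^{\rm II}_\mu$ is constant. Each criterion therefore consists of finitely many tests. For CP-divisibility, each test is the positivity of one Kossakowski matrix.

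To prove the theorem, let $\ell_t=\int_0^t\chi_s\,ds$ and
\[
Z(t,y)=\E[e^{y\ell_t}],\qquad W(t,y)=\E[\chi_te^{y\ell_t}],\qquad h=W/Z,\qquad F=\dot Z/Z=yh .
\]
The dissipator acts for a total time $t-\ell_t$ in the first case and $\ell_t$ in the second. We drop the unitary factor $e^{t\cL}$, which affects none of the three notions. Then $\Lambda_t=f_t(-\cC)$, where $f_t^{\rm I}(x)=e^{-xt}Z(t,x)$ and $f_t^{\rm II}(x)=Z(t,-x)$. These functions are positive for real $x$. So if $\cC$ has real spectrum, $\Lambda_t$ is invertible and
\begin{equation}
\cK_t=-g_t(-\cC),\qquad g^{\rm I}_t(x)=x-F(t,x),\qquad g^{\rm II}_t(x)=x\,h(t,-x). \label{rates}
\end{equation}
The function $g_t$ converts a bare relaxation rate into a time-local one.

\subsection{Concavity of the time-local rates}

\begin{lemma}\label{lem}
For an equilibrium environment and every $t\ge0$:
(a) $h(t,y)$ is nondecreasing in $y\in\mathbb R$;
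(b) $g^{\rm I}_t$ is nondecreasing and concave on $[0,\infty)$.
\end{lemma}

\begin{proof}
We omit the argument $y$ and write $*$ for convolution in time. Regeneration, together with $e^{y\ell_t}=1+y\int_0^t\chi_se^{y\ell_s}ds$, gives
\begin{equation}
W=p+y\,p*W,\qquad \partial_yZ=W*Z,\qquad \partial_yW=W*W . \label{ident}
\end{equation}
Theorem~\ref{thm:record}, applied to the scalars $\cD^{\rm in}=y$ and $\cD^{\rm out}=0$, gives $Z-W=k*Z$. Hence
\begin{equation}
F(t)=y\Big[1-\int_0^tds\,k(s)\frac{Z(t-s)}{Z(t)}\Big]. \label{Feq}
\end{equation}

\emph{Step 1: growth rates.} On $L^2(c)$ consider the self-adjoint operator $Q=-b+y|1\rangle\langle1|$, where $b$ acts by multiplication. By Duhamel's formula, $\langle1|e^{tQ}|1\rangle$ solves the first equation in (\ref{ident}). It therefore equals $W(t)$.

Let $y>0$. A number $\lambda>0$ lies in the spectrum of $Q$ exactly when $y\hat p(\lambda)=1$, where the hat denotes the Laplace transform. There is at most one such number; set $\lambda=0$ if there is none. We claim that
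\begin{equation}
\frac{\dot W(s)}{W(s)}\le\lambda\le F(t)\qquad\text{for all }s,t\ge0. \label{growth}
\end{equation}
The first inequality follows from the spectral theorem. The second is obvious if $\lambda=0$. If $\lambda>0$, then $\hat k(u)=1-u\hat p(u)$ gives $\lambda=y[1-\hat k(\lambda)]$, which is less than $y=F(0)$. Suppose that $F$ first reaches $\lambda$ at time $t$. Then $Z(t-s)/Z(t)<e^{-\lambda s}$ for $0<s\le t$. Since $k>0$ by Eq.~(\ref{cm}), Eq.~(\ref{Feq}) gives $F(t)>y[1-\hat k(\lambda)]=\lambda$, a contradiction.

\emph{Step 2: $h$ is nonincreasing in time.} For $y>0$, we have $\dot h=h(\dot W/W-F)\le0$ by Eq.~(\ref{growth}). For $y=0$, $h=p$. For $y<0$, the operator $Q$ is nonpositive, so $W$ is completely monotone. Since $Z>0$ and $\dot Z=yW$, the function $Z$ is completely monotone too, and hence log-convex. Thus $F$ is nondecreasing and $h=F/y$ is nonincreasing.

\emph{Step 3: proof of (a).} Define $R(t,r)=W(t-r)Z(r)/Z(t)>0$ for $0\le r\le t$. By Eq.~(\ref{ident}) and Step 2,
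\[
\partial_yh(t)=\int_0^tdr\,R(t,r)\,[h(r)-h(t)]\ge0 .
\]

\emph{Step 4: proof of (b).} Let $y>0$, $m=\partial_y\ln Z$ and $w=\partial_y^2\ln Z$. By (a), $\dot m=\partial_yF=h+y\,\partial_yh\ge0$. Equation (\ref{ident}) gives $\partial_y^2Z=2W*\partial_yZ$, and so
\[
m(t)=\int_0^tdr\,R(t,r),\qquad w(t)+m(t)^2=2\int_0^tdr\,R(t,r)\,m(r).
\]
We have $R(t,t)=1$ and, by Eq.~(\ref{growth}),
\[
\nu(t,r):=-\partial_tR(t,r)=R(t,r)\Big[F(t)-\frac{\dot W(t-r)}{W(t-r)}\Big]\ge0 .
\]
Differentiating the two integral identities in $t$ and combining them, we obtain
\begin{equation}
1-\dot m(t)=\int_0^tdr\,\nu(t,r)\ge0,\qquad
\dot w(t)=2\int_0^tdr\,\nu(t,r)\,[m(t)-m(r)]\ge0 .
\end{equation}
At $y=x$ these two quantities are $\partial_xg^{\rm I}_t$ and $-\partial_x^2g^{\rm I}_t$.
\end{proof}

\subsection{Proof of the criteria}

\emph{Sufficiency.} Fix $t$ and $X>\max_jx_j$. In the first case $g=g^{\rm I}_t$ vanishes at zero, so on $[0,X]$
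\[
g(x)=g'(X)\,x+\int_0^Xd\mu\,[-g''(\mu)]\min(x,\mu).
\]
This identity may be differentiated once under the integral, which is all that Jordan blocks of size two require. Hence
\[
\cK_t=g'(X)\,\cC+\int_0^Xd\mu\,[-g''(\mu)]\,\cC^{\rm I}_\mu .
\]
All weights are nonnegative by Lemma~\ref{lem}(b), so $\cK_t\in\sK$. In the second case, with $\cC$ diagonalizable,
\[
\cK_t=h(t,-X)\,\cC+\int_0^Xd\mu\,[-\partial_\mu h(t,-\mu)]\,\cC^{\rm II}_\mu ,
\]
and Lemma~\ref{lem}(a) applies. For (iii), $\cK_t=\sum_{j\ne0}g^{\rm II}_t(x_j)(-\cP_j)$, and $g_t^{\rm II}(x_j)\ge0$ for every environment.

\emph{Necessity of a real spectrum.} In the one-way environment $\ell_t$ is the minimum of $t$ and an exponential time. Therefore
\begin{equation}
f^{\rm I}_t(x)=\frac{xe^{-\phi t}-\phi e^{-xt}}{x-\phi},\qquad
f^{\rm II}_t(x)=\frac{\phi+xe^{-(\phi+x)t}}{\phi+x}. \label{fone}
\end{equation}
Nonreal eigenvalues occur in conjugate pairs. Suppose $\cC E=-xE$ with $E\ne0$ and $x=a+i\omega=|x|e^{i\vartheta}$, where $\omega>0$ and $0<\vartheta\le\pi/2$. Choose $t_*$, and then $\phi>0$, by
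\begin{equation}
\begin{aligned}
&\text{first case:}&&\omega t_*=2\pi-\vartheta,&&\phi e^{\phi t_*}=|x|e^{at_*},\\
&\text{second case:}&&\omega t_*=\pi+\vartheta,&&\phi e^{\phi t_*}=|x|e^{-at_*}.
\end{aligned}\label{zero}
\end{equation}
Then $f_{t_*}(x)=0$, and this zero in time is isolated. The matrix $\Delta=E+E^\dagger$ is traceless and nonzero. Its image $\Lambda_t\Delta=f_t(x)E+\overline{f_t(x)}E^\dagger$ vanishes at $t_*$ and is nonzero just afterwards. This is backflow, so all three notions of Markovianity fail.

\emph{Necessity of the cone conditions.} Let the spectrum be real. Equation (\ref{fone}) gives
\begin{equation}
g^{\rm I}_t(x)=\phi-\frac{\phi(x-\phi)}{xe^{(x-\phi)t}-\phi},\qquad
g^{\rm II}_t(x)=\frac{x(\phi+x)}{x+\phi e^{(\phi+x)t}} . \label{gone}
\end{equation}
In the first case take $\phi=\mu$ and let $t\to\infty$. Then $g^{\rm I}_t(x)$ tends to $x$ near each $x_j<\mu$, and to $\mu$ near each $x_j>\mu$. In the second case take $\phi=e^{-\mu t}$. Then $g_t^{\rm II}(x)$ tends to $x$ near each $0<x_j<\mu$, and to $0$ near each $x_j>\mu$.

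The convergence is uniform in complex neighborhoods of these points. The eigenvalue zero has no Jordan block, because $e^{t\cC}$ is bounded, and $g_t(0)=0$. Hence $\cK_t\to\cC^{\rm I}_\mu$ in the first case and $\cK_t\to\cC^{\rm II}_\mu$ in the second. Since $\sK$ is closed, the limits belong to it.

The restrictions on Jordan blocks and the necessity in (iii) are proved in Appendixes~\ref{app:jordan} and \ref{app:cycle}. \qed

Every violation found here is strict. It therefore persists when the one-way environment is given a small return rate, so that it obeys detailed balance with a positive stationary law.

\subsection{Qubits with arbitrary Hamiltonian}

Let $\cC$ be a qubit generator with traceless jump operators and no Hamiltonian term. On differences of Bloch vectors, $\cC$ acts as $-M$ with $M$ symmetric and positive semidefinite, and $\cL$ acts as an antisymmetric matrix $A$. The trace norm is proportional to the Euclidean norm.

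\begin{theorem}\label{thm:qubit}
If $[A,M]=0$, neither equation shows backflow for any environment. If $[A,M]\ne0$, Eq.~(\ref{second}) shows backflow for the kernel (\ref{oneway}) for all sufficiently large $\phi$.
\end{theorem}

The first statement holds because $\Lambda_t=e^{tA}f_t(M)$, and $f_t(x)$ is positive and nonincreasing in $t$ for $x\ge0$. The second is proved in Appendix~\ref{app:qubit}. For the resonantly driven atom of Ref.~\cite{Budini}, it gives backflow at every nonzero Rabi frequency.

\section{Examples}\label{sec:ex}

\subsection{Thermal qubit}

For a qubit in a thermal bath, $\cC=-\tfrac{\Gamma}{2}\cP_1-\Gamma\cP_2$. Here $\cP_1$ projects on the coherences and $\cP_2$ on the deviation of the populations from the stationary state $\rho_\infty$. The maps
\[
-\cP_1\rho=\tfrac12(\sigma_z\rho\sigma_z-\rho),\qquad -(\cP_1+\cP_2)\rho=\rho_\infty\Tr\rho-\rho
\]
are Lindblad generators. All the truncations (\ref{trunc}) are nonnegative combinations of these two and $\cC$. Both equations are therefore CP-divisible, at every temperature and for every equilibrium environment.

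This contradicts the statement of Ref.~\cite{Mazzola}, repeated in Ref.~\cite{SBL}, that the Shabani-Lidar equation of this model with the kernel (\ref{oneway}) is nondivisible. The time-local dephasing rate, said there to be negative, is in our notation
\[
\gamma_3(t)=\tfrac12\big[g^{\rm I}_t(\Gamma/2)-\tfrac12g^{\rm I}_t(\Gamma)\big].
\]
It is nonnegative by concavity. As a direct check, Eq.~(\ref{gone}) gives $g_t^{\rm I}(x)=\phi xt-\tfrac12\phi x(\phi+x)t^2+O(t^3)$, and so $\gamma_3=\phi\Gamma^2t^2/16+O(t^3)$. The other equation studied in Ref.~\cite{Mazzola}, a convolution with no local term, is not affected by this correction.

The map $-\cP_2$ relaxes populations without damping coherences, so it is not a Lindblad generator. By Theorem~\ref{thm:markov}(iii), some Markov environment makes Eq.~(\ref{second}) fail to be CP-divisible, although there is no backflow. Within this model, such a failure certifies that the environment violates detailed balance.

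\subsection{Backflow without a Hamiltonian}

Take a qutrit with $\cL=0$ and jump operators $|2\rangle\langle1|$, $|3\rangle\langle2|$, $|1\rangle\langle3|$, with rates $\gamma,\gamma,2\gamma$. The nonzero relaxation rates of the populations solve $x^2-4\gamma x+5\gamma^2=0$, so $x=(2\pm i)\gamma$.

Choose $t_*$ and $\phi$ by Eq.~(\ref{zero}). Every diagonal initial state then reaches $\rho_\infty=\mathrm{diag}(2,2,1)/5$ exactly at $t_*$ and, unless it started there, leaves it again. The trace distance to $\rho_\infty$ revives, and so does the relative entropy used as a witness in Ref.~\cite{Budini}. This happens for both equations, although $[\cL,\cC]=0$. By Theorem~\ref{thm:qubit}, three is the smallest dimension in which it can happen with traceless jump operators.

\subsection{Backflow with a real spectrum}

Take five qubits, each with jump operators $\sigma_\pm$ of rate $\gamma/2$, all switched by the same environment. This dissipator is self-adjoint, and each qubit alone evolves CP-divisibly in any equilibrium environment. A product of $n$ distinct matrices $\sigma_z^{(i)}$ relaxes at the rate $n\gamma$.

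Let $\Delta$ be the all-up state minus the all-down state, and let $S=\sum_i\sigma_z^{(i)}$. Only odd $n$ occur in $\Delta$, and its $n=1$ part is $S/16$. As $\mu\to3\gamma$, we therefore have $\cC^{\rm I}_\mu\Delta\to-3\gamma\Delta+\gamma S/8$. Since $\Tr|S|=60$, for small $\epsilon>0$
\[
\|\Delta+\epsilon(-3\gamma\Delta+\gamma S/8)\|_1=2+\tfrac32\gamma\epsilon>\|\Delta\|_1 .
\]
Thus the Shabani-Lidar equation shows backflow for the kernel (\ref{oneway}) with $\phi$ near $3\gamma$. Backflow needs neither a Hamiltonian nor complex relaxation rates.

\section{Summary and conclusions}\label{sec:sum}

The scalar-kernel structure of the two post-Markovian equations survives conditioning on a counting record. Equation (\ref{memory}) closes the trajectories on the system for arbitrary jump operators, feedback and regenerative environments. The kernel alone therefore fixes all counting statistics.

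For commuting dynamics, Markovianity in all equilibrium environments is decided by the spectral truncations (\ref{trunc}), and exponential kernels detect every failure. The commutation criterion proposed in Ref.~\cite{Budini} is exact on Bloch vectors for a qubit in the second case, but fails from dimension three on.

We have not classified the dissipators for which Eq.~(\ref{first}) is Markovian in all nonequilibrium environments. Noncommuting dynamics beyond Theorem~\ref{thm:qubit} also remains open.

\appendix

\section{Jordan blocks}\label{app:jordan}

Assume that the spectrum is real and that the dynamics is Markovian for all one-way environments. For $x_j>0$ write $\cC\cP_j=-x_j\cP_j+\cN$, and suppose that $n\ge1$ is the largest integer with $\cN^n\neq0$. No nonzero real multiple of $\cN^n$ lies in $\sK$. Indeed, $\cN^n$ acts nontrivially on traceless Hermitian matrices, and $e^{s\cN^n}=1+s\cN^n$ is unbounded there.

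Put $x=x_j+\zeta/t$ in Eq.~(\ref{gone}) and let $t\to\infty$. In the first case choose $\phi=x_j-\xi/t$ with $\xi\ne0$ real. In the second choose $\phi=x_je^{\xi-x_jt}$. Uniformly for small complex $\zeta$,
\[
t\,[\phi-g^{\rm I}_t(x)]\to\frac{\zeta+\xi}{e^{\zeta+\xi}-1},\qquad
g^{\rm II}_t(x)\to\frac{x_j}{1+e^{\zeta+\xi}} .
\]
Neither limit is a polynomial, so we can choose $\xi$ such that its $n$th derivative at $\zeta=0$ is nonzero. The $n$th derivative of $g_t$ at $x_j$ then grows exactly as $t^{n-1}$ in the first case and as $t^n$ in the second.

The lower derivatives at $x_j$ are of smaller order, provided $n\ge2$ in the first case. The contributions of the other eigenvalues stay bounded. Hence $t^{1-n}\cK_t$ in the first case with $n\ge2$, and $t^{-n}\cK_t$ in the second case with $n\ge1$, converge to nonzero multiples of $\cN^n$. This contradicts the closedness of $\sK$.

\section{Cyclic environments}\label{app:cycle}

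Assume that Eq.~(\ref{second}) is Markovian for all finite Markov environments. By part (ii), $\cC$ is diagonalizable with real spectrum, and $\cK_t=-\sum_ix_ih(t,-x_i)\cP_i\in\sK$.

Take a one-directional cycle with $N$ states besides $0$, each left at the rate $N/T$. As $N\to\infty$, the absences converge to the fixed duration $T$. A prescribed time is almost surely not a switching time of the limiting process, so $Z$ and $W$ converge. Since $\sK$ is closed, we may work with absences of length exactly $T$.

Let $t=nT+s$ with $n\ge1$ and $0<s<T$. Summing over the number $i$ of completed absences gives
\[
W(t,-x)=\sum_{i=0}^n\frac{[\phi(t-iT)]^i}{i!}\,e^{-(\phi+x)(t-iT)} .
\]
As $T\to\infty$, only the term $i=n$ survives. Let $S_n$ be the sum of the first $n$ sojourns in state $0$. Then $\min(S_n,T)\le\ell_t\le S_{n+1}$. Every limit point of $Z(t,-x)$ therefore lies between $[\phi/(\phi+x)]^{n+1}$ and $[\phi/(\phi+x)]^n$. Along a subsequence, for each $x$ in $\{x_i\}$,
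\[
h(t,-x)\to\kappa_n(x)\,\frac{z^ne^{-z}}{n!},\qquad z=(\phi+x)s,\qquad 1\le\kappa_n(x)\le1+x/\phi .
\]
Fix $j\ne0$ and choose $s=n/(\phi+x_j)$. For $i\neq j$, the ratio of the limits at $x_i$ and $x_j$ is at most $(1+x_i/\phi)(re^{1-r})^n$, where $r=(\phi+x_i)/(\phi+x_j)\ne1$. This tends to zero as $n\to\infty$. Positive multiples of elements of $\sK$ thus converge to $-\cP_j$, and so $-\cP_j\in\sK$.

\section{Noncommuting qubit dynamics}\label{app:qubit}

Put $B=A-M$. In the second case with the kernel (\ref{oneway}), $\dot\Lambda_t=A\Lambda_t-e^{-\phi t}Me^{tB}$. Hence
\[
\frac{d}{dt}|\Lambda_tv|^2=-2e^{-\phi t}\langle\Lambda_tv,Me^{tB}v\rangle .
\]
As $\phi\to\infty$, $\Lambda_t\to e^{tA}$. Call a real matrix \emph{accretive} if its quadratic form is nonnegative. It suffices to prove the following: if
\[
Y(t)=e^{-tA}Me^{tB}=-\frac{d}{dt}\big(e^{-tA}e^{tB}\big)
\]
is accretive for all $t\ge0$, then $[A,M]=0$.

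We find a nonzero subspace $U$, invariant under $A$ and $M$, on which $M$ is scalar. Its orthogonal complement is invariant too, and induction on the dimension finishes the proof.

Let $-a$ be the largest real part of an eigenvalue of $B$. If $a=0$, a corresponding eigenvector $v$ satisfies $\langle v,Mv\rangle=0$. Then $Mv=0$ and $v$ is an eigenvector of $A$, so its real and imaginary parts span the required $U$.

Now let $a>0$. The Jordan form gives
\[
e^{tB}=t^ne^{-at}\,[e^{t\Omega}R_0+o(1)],
\]
where $R_0\ne0$ is real and $U=\mathrm{ran}\,R_0$ is invariant under $B$. On $U$ we have $B=-a+\Omega$, with $\Omega$ diagonalizable and of imaginary spectrum. The matrix $e^{-tA}Me^{t\Omega}R_0$ is almost periodic and asymptotically accretive, so it is accretive for all $t$.

The kernel of an accretive matrix is orthogonal to its range. Therefore the $A$-invariant space $U'=\mathrm{span}_t\,e^{-tA}MU$ is orthogonal to $\ker R_0$, and $\dim U'\le\dim U$. On the other hand, every $u\in U$ satisfies $u=\int_0^\infty Y(t)u\,dt\in U'$. Hence $U=U'$, and this space is invariant under $A$, $B$ and $M$.

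On $U$, the almost periodic matrix
\[
e^{-tA}e^{t\Omega}=e^{at}\int_t^\infty Y(s)\,ds
\]
is accretive and equals the identity at $t=0$. A nonnegative almost periodic function that is not identically zero has positive mean. So the time average $\bar Y$ of this matrix has a strictly positive quadratic form, and is invertible. It satisfies $A\bar Y=\bar Y\Omega$, whence $\Tr\Omega^2=\Tr A^2$ on $U$.

Finally, $\Omega=A+(a-M)$ is the sum of an antisymmetric and a symmetric matrix, so $\Tr\Omega^2=\Tr A^2+\Tr(a-M)^2$. Thus $M=a$ on $U$, as required.

\end{document}
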